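\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newtheorem*{theorem}{Theorem}
\newtheorem*{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\bT}{\mathbf{T}}
\DeclareMathOperator{\Tr}{Tr}

\title{\bf Six-vertex auxiliary matrices on Bethe states:\\
a short proof of the eigenvalue formula}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Korff proposed a formula for the eigenvalues of the auxiliary matrices
($Q$-operators) of the six-vertex model on the states of the algebraic Bethe
ansatz, and proved it for at most three Bethe roots. We give a short proof for
any number of roots and any quantum space with a pseudo-vacuum, both at and
away from roots of unity. The unwanted terms are not computed. They are
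collected in one rational function, which vanishes at infinity and has no
poles because of the Bethe ansatz equations. For the XXZ spin-chain we also
justify the trace over a semi-infinite auxiliary space.
\end{abstract}

\section{Introduction}

The six-vertex model and the twisted XXZ spin-chain,
\[
H=\sum_{m=1}^{M}\Big(\sigma_m^+\sigma_{m+1}^-+\sigma_m^-\sigma_{m+1}^+
+\frac{q+q^{-1}}{4}\,\sigma_m^z\sigma_{m+1}^z\Big),\qquad
\sigma^\pm_{M+1}=\lambda^{\pm2}\sigma_1^\pm,\quad \sigma^z_{M+1}=\sigma^z_1,
\]
can be solved by the algebraic Bethe ansatz \cite{QISM} or by Baxter's
auxiliary matrices \cite{Bx}. The first method produces eigenvectors
$B(z_1)\cdots B(z_n)|0\rangle$ of the transfer matrix. The second produces
operators $Q$ which commute with it, and which can be realized as traces over
representations of a quantum group \cite{BLZ,RW,KQ}. The transfer matrix may
be degenerate, so commutativity alone does not make a Bethe state an
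eigenvector of $Q$.

Korff \cite{K} examined this question for an arbitrary quantum space. His
main result is the eigenvalue formula (\ref{main}) below. He proved it for
$n\le3$ by moving $Q$ through the $B$-operators and cancelling the unwanted
terms one by one, and conjectured it for $n>3$.

The closest later work is that of Frassek \cite{Fr}, who treated every $n$ for
the oscillator $Q$-operators of the rational XXX chain; see \cite{FS} for open
boundaries. His proof starts from the formulae for the action of $A$, $C$ and
$D$ on Bethe states, derives a recursion for the unwanted terms and solves it.
The eigenvalues of $Q$ have also been obtained from functional relations
\cite{K2} and, for generic $q$ in any rank, from the representation theory of
Borel subalgebras \cite{FH,FJMM}. For higher transfer matrices in the rational
case, see \cite{MTV}.

Here we prove the formula for all $n$ in the setting of \cite{K}. We need the
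action of $A$, $C$ and $D$ on the pseudo-vacuum only. No recursion, sum over
partitions or completeness statement enters. The idea is to move each $B$
\emph{inside} the trace defining $Q$, where it becomes an operator $\cB$ which
is polynomial in a parameter $x$. Liouville's theorem in $x$ then finishes the
proof.

Several ingredients are borrowed. Our starting relation (\ref{exchange}) is
Korff's exchange relation with its denominators cleared. Using commutativity
to single out one Bethe root is the standard device of \cite{QISM}. The
cancellation of poles between neighbouring terms is familiar from the analytic
Bethe ansatz and is applied in \cite{K} to the scalar eigenvalue; we apply it
to vectors. Finally, our key identity (\ref{key}) is a relative of the fact
that $\mathfrak{gl}_2$-invariant Bethe eigenvectors are unchanged, up to a
factor, when the monodromy matrix is conjugated by a generic constant matrix
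\cite{GLS,BS}. We do not use that result.

Section 2 fixes the monodromy matrices and introduces $\cB$. The eigenvalue
formula is stated and proved in Section 3. Section 4 applies it to the XXZ
spin-chain, and Section 5 concludes.

\section{The monodromy matrices and their exchange relation}

Let $q\neq0,\pm1$. In the basis $00,01,10,11$ the six-vertex $R$-matrix is
\[
R(z/\tilde z)=\begin{pmatrix}1&0&0&0\\0&b&c&0\\0&c'&b&0\\0&0&0&1\end{pmatrix},
\qquad
b=\frac{q(\tilde z-z)}{\tilde z-zq^2},\quad
c=\frac{\tilde z(1-q^2)}{\tilde z-zq^2},\quad
c'=\frac{z(1-q^2)}{\tilde z-zq^2}.
\]
The quantum space $\cH$ is arbitrary. The auxiliary space $\cH_0$ has a basis
$|k\rangle$ labelled by an interval $K\subset\mathbb Z$, finite or infinite.
As in \cite{K}, we are given monodromy matrices
\[
\bT(z)=(T_{\epsilon\eta})_{\epsilon,\eta=0,1}
=\begin{pmatrix}A&B\\C&D\end{pmatrix},\qquad \bQ=(Q_{kl})_{k,l\in K},
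\]
whose entries act on $\cH$ and which satisfy
\begin{align}
R(z/\tilde z)\,\bT_1(z)\bT_2(\tilde z)&=\bT_2(\tilde z)\bT_1(z)\,R(z/\tilde z),
\label{RTT}\\
L(z)\,\bQ\,\bT(z)&=\bT(z)\,\bQ\,L(z).\label{YBE}
\end{align}
The auxiliary matrix is $Q=\sum_{k\in K}Q_{kk}$. Its spectral variable $w$ is
fixed throughout and is suppressed.

\subsection{The auxiliary spaces}

The operator $L=\left(\begin{smallmatrix}\alpha&\beta\\
\gamma&\delta\end{smallmatrix}\right)$ has entries acting on $\cH_0$. Their
non-zero matrix elements are
\[
\alpha_k=\langle k|\alpha|k\rangle,\quad
\beta_k=\langle k|\beta|k-1\rangle,\quad
\gamma_k=\langle k|\gamma|k+1\rangle,\quad
\delta_k=\langle k|\delta|k\rangle .
\]
We put $\beta_k=\gamma_{k-1}=0$ unless both $k-1$ and $k$ lie in $K$. Our
$L(z)$ is $z/s$ times the operator $L(w/z)$ of \cite{K}, with a constant $s$
given below. This rescaling affects neither (\ref{YBE}) nor the eigenvalue
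formula, and it gives
\begin{equation}\label{alpha}
\alpha_k(z)=xq^{-k}-zq^{k},\qquad \beta_k\ \text{independent of }z .
\end{equation}
We use (\ref{alpha}) to define $\alpha_k$ for all $k\in\mathbb Z$. Two
families of auxiliary spaces occur in \cite{K}.

\medskip\noindent
(I) \emph{Roots of unity} \cite{KQ}. Here $q^{N'}=\pm1$,
$K=\{0,\dots,N'-1\}$, $s=(\mu q)^{1/2}$, $x=w/\mu$ and
\begin{gather*}
\beta_k=(q-q^{-1})w\mu^{-1}q^{-k},\qquad
\delta_k=wq^{k+1}-z\mu^{-1}q^{-k-1},\\
\gamma_k=zq^{k+1}\,\frac{\mu+\mu^{-1}-\mu q^{2k+2}-\mu^{-1}q^{-2k-2}}{q-q^{-1}}.
\end{gather*}
(II) \emph{Generic $q$} \cite{RW}. Here $K=\mathbb Z$, $s=r_0^{-1/2}$,
$x=wr_2q^2$ and
\begin{gather*}
\gamma_k=z(q-q^{-1})q^{k+1},\qquad \delta_k=r_0(wr_1q^k-zq^{-k}),\\
\beta_k=wr_0q^{1-k}\,\frac{(1-r_1q^{2k-2})(1-r_2q^{2-2k})}{q-q^{-1}} .
\end{gather*}
If $r_1=1$ or $r_2=1$, then $\beta_1=0$ and one may take
$K=\mathbb Z_{\le0}$ instead. This includes the $q$-oscillator
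representations.

\medskip
Multiplying out, one finds for every $k\in K$ that
\begin{equation}\label{Delta}
\alpha_{k+1}\delta_k-\beta_{k+1}\gamma_k=\Delta(z):=
\begin{cases}
\mu^{-1}(z-w\mu)(z-w/\mu)&\text{in case (I)},\\
qr_0(z-w)(z-wr_1r_2)&\text{in case (II)}.
\end{cases}
\end{equation}
This includes the upper end of $K$, where the formulae above give
$\beta_{k+1}\gamma_k=0$. The proof of the theorem uses only (\ref{alpha}) and
the fact that (\ref{Delta}) does not depend on $k$.

\subsection{Moving $B$ inside the trace}

Let $\alpha^+$ be the diagonal matrix with
$\langle k|\alpha^+|k\rangle=\alpha_{k+1}$. Introduce the row and the column
\[
X=(X_0,X_1)=(\alpha,\beta),\qquad
Y=\binom{Y_0}{Y_1}=\binom{-\beta}{\alpha^+}.
\]
Then $X$ is the first row of $L$. Moreover $LY=\binom{0}{\Delta}$, because of
$\alpha\beta=\beta\alpha^+$ and (\ref{Delta}). Multiplying the first row of
(\ref{YBE}) by $Y$ from the right, we get
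\begin{equation}\label{exchange}
\Delta(z)\,B(z)\,\bQ=\sum_{\epsilon,\eta}X_\epsilon\,\bQ\,Y_\eta\,
T_{\epsilon\eta}(z).
\end{equation}

Let $\mathcal E$ be the span of the matrix units $E_{kl}=|k\rangle\langle l|$
with $k,l\in K$. For $g\in\mathcal E$ and $v\in\cH$ define
\begin{equation}\label{defB}
\tau(g\otimes v)=\Tr_{\cH_0}(g\bQ)\,v,\qquad
\cB(z)(g\otimes v)=\sum_{\epsilon,\eta}Y_\eta\,g\,X_\epsilon\otimes
T_{\epsilon\eta}(z)v .
\end{equation}
Thus $\tau(E_{kl}\otimes v)=Q_{lk}v$. Written out, the operator $\cB(z)$ on
$\mathcal E\otimes\cH$ is
\begin{equation}\label{Bexplicit}
\cB(z)(g\otimes v)=\alpha^+g\alpha\otimes Bv+\alpha^+g\beta\otimes Dv
-\beta g\alpha\otimes Av-\beta g\beta\otimes Cv .
\end{equation}
Multiply (\ref{exchange}) by $g$ and take the trace. Since $g$ has only
finitely many non-zero entries, the trace is cyclic, and we obtain
\begin{equation}\label{inter}
\tau\,\cB(z)=\Delta(z)B(z)\,\tau .
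\end{equation}

The operator $\cB(z)$ does not involve $\bQ$, $\gamma$ or $\delta$. We may
therefore regard $x$ in (\ref{alpha}) as a \emph{free variable}, with $\beta$
held fixed. Then $\cB(z)$ is a quadratic polynomial in $x$. The particular
value of $x$ from (I) or (II) is needed only in (\ref{inter}).

\begin{lemma}\label{comm}
If $\tilde z\neq zq^2$, then $\cB(z)\cB(\tilde z)=\cB(\tilde z)\cB(z)$ for
every $x$.
\end{lemma}

\begin{proof}
Write $\alpha=\alpha(z)$ and $\tilde\alpha=\alpha(\tilde z)$. From
(\ref{alpha}) one checks
\begin{equation}\label{two}
b\,\alpha_k+c'\,\tilde\alpha_{k-1}=\alpha_{k-1},\qquad
c\,\alpha_k+b\,\tilde\alpha_{k-1}=\tilde\alpha_k .
\end{equation}
Let the superscripts $1,2$ refer to the two copies of $\mathbb C^2$, with
arguments $z$ and $\tilde z$ respectively. Then
\begin{align*}
X^1X^2&=(\alpha\tilde\alpha,\ \alpha\beta,\ \beta\tilde\alpha,\ \beta^2),&
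Y^1Y^2&=(\beta^2,\,-\beta\tilde\alpha^+,\,-\alpha^+\beta,\ \alpha^+\tilde\alpha^+)^t,\\
X^2X^1&=(\tilde\alpha\alpha,\ \beta\alpha,\ \tilde\alpha\beta,\ \beta^2),&
Y^2Y^1&=(\beta^2,\,-\tilde\alpha^+\beta,\,-\beta\alpha^+,\ \tilde\alpha^+\alpha^+)^t .
\end{align*}
Hence (\ref{two}) gives $X^1X^2R=X^2X^1$, and (\ref{two}) with $k+1$ in place
of $k$ gives $R\,Y^1Y^2=Y^2Y^1$. By definition,
\[
\cB(z)\cB(\tilde z)(g\otimes v)=\sum_{I,J\in\{0,1\}^2}
(Y^1Y^2)_J\;g\;(X^2X^1)_I\otimes(\bT_1\bT_2)_{IJ}\,v .
\]
Replace $X^2X^1$ by $X^1X^2R$, move $R$ through $\bT_1\bT_2$ by (\ref{RTT}),
and absorb it in $Y^1Y^2$. This interchanges the labels $1$ and $2$
everywhere.
\end{proof}

\section{Eigenvalues on Bethe states}

Assume that $\cH$ contains a pseudo-vacuum $\Omega$, so that
\[
A(z)\Omega=a(z)\Omega,\qquad D(z)\Omega=d(z)\Omega,\qquad C(z)\Omega=0,\qquad
Q_{kk}\Omega=\langle Q_{kk}\rangle\,\Omega .
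\]
A Bethe state is a vector $\Psi=B(z_1)\cdots B(z_n)\Omega$ whose roots
$z_j\in\mathbb C^\times$ satisfy
\begin{equation}\label{BAE}
a(z_j)\prod_{i\neq j}(z_jq^{-1}-z_iq)=d(z_j)\prod_{i\neq j}(z_jq-z_iq^{-1}),
\qquad j=1,\dots,n .
\end{equation}
In terms of $P(z)=\prod_j(1-z/z_j)$ these are the equations of \cite{K},
\[
a(z_j)\,q^nP(z_jq^{-2})+d(z_j)\,q^{-n}P(z_jq^2)=0 .
\]
As usual, the roots are taken to be \emph{admissible}:
\begin{equation}\label{adm}
z_i\neq z_j\quad\text{and}\quad z_i\neq q^2z_j\qquad(i\neq j).
\end{equation}

\noindent\textbf{Remark.} The calculation in the appendix of \cite{K}
presupposes (\ref{adm}), since it uses the weights $b(z_i/z_j)$ together with
their reciprocals. The analogous condition is imposed in \cite{Fr}. If $a$
does not vanish at the roots, as for the XXZ chain in Section 4, the second
half of (\ref{adm}) excludes only the complete strings, which are also
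discarded in \cite{K}. Indeed, if $z_j$ and $z_jq^2$ are roots, then
(\ref{BAE}) forces $z_jq^{-2}$ to be a root, and one can iterate.

\begin{theorem}
Let $n$ be arbitrary, and let $z_1,\dots,z_n$ be an admissible solution of
(\ref{BAE}). Suppose that none of the denominators in
\begin{equation}\label{Lambda}
\Lambda_k=\langle Q_{kk}\rangle\prod_{j=1}^n\left(
\frac{\delta_k(z_j)}{\alpha_k(z_j)}
-\frac{\beta_{k+1}\gamma_k(z_j)}{\alpha_k(z_j)\alpha_{k+1}(z_j)}\right),
\qquad k\in K,
\end{equation}
vanishes. Then
\begin{equation}\label{main}
Q\,\Psi=\Big(\sum_{k\in K}\Lambda_k\Big)\Psi .
\end{equation}
If $K$ is infinite, this is an identity of formal series in the following
sense: the $k$-th terms of the two sides differ by $U_{k-1}-U_k$, where $U_k$
is the finite sum (\ref{U}) and vanishes unless $k,k+1\in K$. It is an
identity of convergent series whenever $\sum_k\Lambda_k$ converges and
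$U_k\to0$ as $|k|\to\infty$.
\end{theorem}

\subsection{An identity in the Yang-Baxter algebra}

For $k\in K$ put
\begin{equation}\label{W}
W_k=\frac{\cB(z_1)\cdots\cB(z_n)(E_{kk}\otimes\Omega)}{p_k\,p_{k+1}},
\qquad p_k=\prod_{j=1}^n\alpha_k(z_j).
\end{equation}
We view $W_k$ as a matrix with entries in $\cH$. By (\ref{Bexplicit}), its
entry $(l,m)$ vanishes unless $k-n\le m\le k\le l\le k+n$. Each entry of
$\sum_kW_k$ is therefore a finite sum. It is a rational function of $x$ with
values in a finite-dimensional subspace of $\cH$.

\begin{proposition}
For an admissible solution of (\ref{BAE}) one has, identically in $x$,
\begin{equation}\label{key}
\sum_{k\in K}W_k=\sum_{k\in K}E_{kk}\otimes\Psi .
\end{equation}
\end{proposition}

\begin{proof}
Only the first term of (\ref{Bexplicit}) has degree two in $x$. The numerator
in (\ref{W}) is thus $p_kp_{k+1}E_{kk}\otimes\Psi$ plus terms of degree less
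than $2n$, and $W_k\to E_{kk}\otimes\Psi$ as $x\to\infty$. By Liouville's
theorem it remains to show that $\sum_kW_k$ has no poles.

By (\ref{adm}), the $2n$ linear factors of $p_kp_{k+1}$ have distinct zeroes.
So every pole of $W_k$ is simple and comes from exactly one factor. The factor
$\alpha_k(z_j)$, which vanishes at $x=z_jq^{2k}$, occurs in $W_k$ and in
$W_{k-1}$. We show that these two residues cancel.

By Lemma \ref{comm} we may assume that $\cB(z_j)$ acts first. Write
$\alpha_l=\alpha_l(z_j)$ and $p_l=\alpha_l\hat p_l$. Since $C\Omega=0$,
formula (\ref{Bexplicit}) gives
\[
W_k=\frac{\prod_{i\neq j}\cB(z_i)}{\hat p_k\,\hat p_{k+1}}
\left(E_{kk}\otimes B(z_j)\Omega
+d(z_j)\frac{\beta_k}{\alpha_k}\,E_{k,k-1}\otimes\Omega
-a(z_j)\frac{\beta_{k+1}}{\alpha_{k+1}}\,E_{k+1,k}\otimes\Omega\right).
\]
If $k$ or $k-1$ lies outside $K$, then $\beta_k=0$ and the factor $\alpha_k$
produces no pole. Otherwise $W_k+W_{k-1}$ equals
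\[
\frac{\beta_k}{\alpha_k\,\hat p_k}
\left(\frac{d(z_j)}{\hat p_{k+1}}-\frac{a(z_j)}{\hat p_{k-1}}\right)
\prod_{i\neq j}\cB(z_i)\,(E_{k,k-1}\otimes\Omega)
\]
up to terms which are regular at $x=z_jq^{2k}$. At this point
\[
\hat p_{k\pm1}=q^{k(n-1)}\prod_{i\neq j}(z_jq^{\mp1}-z_iq^{\pm1}),
\]
so the bracket vanishes by the $j$-th equation (\ref{BAE}).
\end{proof}

\subsection{Proof of the theorem}

Give $x$ its value from (I) or (II). Applying (\ref{inter}) $n$ times and then
using (\ref{Delta}), we find
\begin{equation}\label{tauW}
\tau(W_k)=\frac{\prod_j\Delta(z_j)}{p_k\,p_{k+1}}\,
B(z_1)\cdots B(z_n)\,Q_{kk}\Omega=\Lambda_k\Psi .
\end{equation}
On the other hand, $\tau(E_{kk}\otimes\Psi)=Q_{kk}\Psi$. If $K$ is finite,
applying $\tau$ to (\ref{key}) gives (\ref{main}).

If $K$ is infinite we apply $\tau$ row by row. Let
$u_{kl}=\sum_mQ_{ml}(W_k)_{lm}$ be the contribution of row $l$ to $\tau(W_k)$.
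It vanishes unless $k,l\in K$ and $k\le l\le k+n$. By (\ref{tauW}) and
(\ref{key}),
\[
\sum_lu_{kl}=\Lambda_k\Psi,\qquad \sum_lu_{lk}=Q_{kk}\Psi .
\]
Subtracting, we obtain
\begin{equation}\label{U}
Q_{kk}\Psi-\Lambda_k\Psi=U_{k-1}-U_k,\qquad U_k=\sum_{l\le k<m}u_{lm}.
\end{equation}
The sum over $k$ telescopes, which proves the remaining assertions.\qed

\section{Application to the XXZ spin-chain}

Take $\cH=(\mathbb C^2)^{\otimes M}$ with inhomogeneities $\zeta_m$ and twist
$\lambda$. The monodromy matrices are
\[
\bT(z)=\lambda^{\sigma^z}R_{0M}(z/\zeta_M)\cdots R_{01}(z/\zeta_1),\qquad
\bQ=\frac{s^M}{\zeta_1\cdots\zeta_M}\,\lambda^{h'}
L_{0M}(\zeta_M)\cdots L_{01}(\zeta_1),
\]
where $h'|k\rangle=-2k|k\rangle$. The state with all spins up is a
pseudo-vacuum, with $a(z)=\lambda$ and
$\langle Q_{kk}\rangle=\lambda^{-2k}\prod_m(s\,\alpha_k(\zeta_m)/\zeta_m)$.
Setting $S^z=M/2-n$ and using (\ref{Delta}), we can write (\ref{Lambda}) as
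\begin{equation}\label{XXZ}
\Lambda_k=\mathcal N\,\lambda^{-2k}q^{2kS^z}\,
\frac{\prod_{m=1}^M(xq^{-2k}/\zeta_m-1)}{P(xq^{-2k})\,P(xq^{-2k-2})},
\end{equation}
with a factor $\mathcal N$ independent of $k$.

\subsection{The finite auxiliary space}

In case (I) one has $x=w/\mu$ and
$\mathcal N=(\mu q)^{S^z}P(w\mu)P(w/\mu)$. The eigenvalue is the sum of
(\ref{XXZ}) over $0\le k<N'$. This is the formula of \cite[Section 4.1]{K},
now established for every $n$. Degeneracies of the transfer matrix play no
role in the proof.

\subsection{The semi-infinite auxiliary space}

In case (II) one has $x=wr_2q^2$ and
$\mathcal N=r_0^{-S^z}P(w)P(wr_1r_2)$. For $K=\mathbb Z$ the trace need not
converge, and it is treated formally in \cite{K,RW}. For $K=\mathbb Z_{\le0}$
we show that (\ref{main}) is an identity of convergent series in the domain
considered in \cite[Section 4.2]{K}, namely
\begin{equation}\label{domain}
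|\lambda|<\kappa^{-M/2},\qquad \kappa=\max(|q|,|q|^{-1}).
\end{equation}
If $|q|=1$ we also assume $|x|\neq|z_j|$ for all $j$, as does the estimate
given there.

Let $k\to-\infty$ and put $\rho_k=|xq^{-k}|+|q^k|$. Then
$\kappa^{-|k|}\le\rho_k=O(\kappa^{|k|})$, and both $|\alpha_k(z_j)|$ and
$\rho_{k+1}$ lie between two positive constant multiples of $\rho_k$. Since
$\delta_k=O(\kappa^{|k|})$, equation (\ref{Delta}) gives
$\beta_{k+1}\gamma_k=O(\rho_k\kappa^{|k|})$.

Conjugating $L$ and $\bQ$ by a constant diagonal matrix on $\cH_0$ changes
neither $\Lambda_k$ nor $U_k$. We may therefore assume that
$\gamma_k=z\kappa^{|k|}$, and then $\beta_k=O(\rho_k)$. By (\ref{Bexplicit})
and (\ref{W}), the entries of $W_k$ are now bounded. The entries of $L$ within
a bounded distance of row $k$ are $O(\kappa^{|k|})$, so those of $\bQ$ are
$O(|\lambda|^{2|k|}\kappa^{M|k|})$. The same bound follows for $\Lambda_k$ and
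$U_k$. Both decay geometrically in the domain (\ref{domain}), and the theorem
applies.

\section{Conclusions}

Korff's eigenvalue formula holds for any number of admissible Bethe roots. It
is the trace of the identity (\ref{key}), which belongs to the Yang-Baxter
algebra alone and does not involve the $Q$-operator. This is why one argument
covers all quantum spaces and both families of auxiliary spaces. It is
essential that $x$ can be varied while $\beta$ is held fixed. In particular,
the oscillator representation with $r_2=0$ is just the value $x=0$ and needs
no separate treatment.

Like the formula of \cite{K}, the theorem concerns Bethe states only. It makes
no statement about the other vectors in a degenerate multiplet at a root of
unity.

\end{document}
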